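# Supershells in Metal Clusters: Exact Large-Size Asymptotics and their Planar-Surface Interpretation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the electronic shell structure of large spherical clusters with a controlled error. For surfaces of any fixed width, the energy of $N$ electrons is a liquid-drop expansion plus a sum over polygonal orbits of order $N^{1/6}$, with a remainder $O(N^{1/9+\varepsilon})$. The surface enters this sum only through the exact reflection phase of a plane. We prove this for fixed potentials, and for self-consistent Hartree jellium of any density with a sufficiently high surface barrier. For Woods-Saxon potentials, the known linear shift of the supershells is the slope for wide surfaces, while for narrow ones the shift is quadratic. In the local density approximation we obtain an upper bound, given a regular planar solution.

---

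The abundance of large metal clusters oscillates with size, and the oscillations beat [1]. Both features reflect an oscillating term $\tilde E(N)$ in the energy of the valence electrons. Its fast oscillations are the *shells*, and their modulation gives the *supershells* [2,3].

There are two established routes to $\tilde E$. One solves the jellium model self-consistently for each $N$ [3]. The other expands a one-particle spectrum in periodic orbits, following Balian and Bloch [4]. Koch connected the two [5,6]. He fitted Woods-Saxon wells to the self-consistent potentials, expanded the classical action in the surface width, and found that a soft surface shifts the phase of each orbit. Shpatakovskaya treated general wells by Bohr-Sommerfeld quantization [7], and reflection phases for a sharp step were included in [8].

These treatments leave two steps uncontrolled. First, a metal surface is narrower than the Fermi wavelength, so reflection from it is not semiclassical. Second, the passage to a fixed potential uses Strutinsky's theorem [9]. Its remainder is quadratic in the density fluctuation and is not estimated in terms of $N$, even in the recent formulation [10]. With Coulomb forces this matters: in a cluster of radius $R$, an unscreened shell fluctuation of $R^{3/2}$ electrons costs an energy $R^2$, whereas $\tilde E\sim R^{1/2}$.

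We control both steps as follows. First we expand the one-particle energy and density around the plane surface. The levels near the Fermi energy are summed by van der Corput's method, which Córdoba, Fefferman and Seco applied to atoms [11]. We then screen the density fluctuation by an explicit displacement of the electrons, and construct the self-consistent plane surface. Finally we evaluate the shift of the supershells.

Our units are $\hbar^2/2m=1$. The bulk density is $n_0=3/(4\pi r_s^3)=k_F^3/3\pi^2$. We put $\mu=k_F^2$, $R=r_sN^{1/3}$, $z=r-R$ and $n_+=n_0\Theta(-z)$. A profile $v(z)$ is called *regular* if it is bounded, exceeds $\mu$ by a fixed amount for large $z$, and for some $\sigma>0$ obeys

$$v(z)=A_0z^{-2}\cos(2k_Fz+\alpha_0)+O(|z|^{-2-\sigma}),\qquad z\to-\infty. \tag{1}$$

Friedel oscillations are thus allowed. With $h_1=-\partial_z^2+v$, the planar density is $n(z)=(2\pi)^{-1}(\mu-h_1)_+(z,z)$. The solution of $h_1\psi=p^2\psi$ that decays outside behaves as $\sin(pz-\delta(p))$ deep inside. This defines the reflection phase $\delta$.

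Our result is the expansion, for every $\varepsilon>0$,

$$E(N)=a_1N+a_2N^{2/3}+a_3N^{1/3}+\tilde E(N)+O(N^{1/9+\varepsilon}), \tag{2}$$

$$\tilde E=4\mu\sqrt{\frac{k_FR}{\pi}}\sum_{\lambda\ge1}\sum_{\nu>2\lambda}\frac{(-1)^\lambda\cos\theta}{\nu^{5/2}\sqrt{\sin\theta}}\cos\Big(2\nu\big[k_FR\sin\theta+\delta(k_F\sin\theta)\big]+\frac{\pi\nu}2+\frac\pi4\Big). \tag{3}$$

Here $\theta=\pi\lambda/\nu$ belongs to the polygon with $\nu$ vertices and winding number $\lambda$. The series converges absolutely, and its amplitudes are those of the cavity [4,6].

**Theorem 1.** *Let $v$ be regular and $O(z^{-4})$ as $z\to-\infty$. Choose the origin so that $\int(n-n_+)\,dz=0$. Then the sum of the $N$ lowest levels of $-\nabla^2+v(r-R)$, counted with spin, obeys (2).*

For interacting electrons we minimize, over density matrices $0\le\gamma\le2$ of trace $N$ and density $\rho$,

$$\mathcal E[\gamma]=\mathrm{Tr}(-\nabla^2\gamma)+\int w(z)(\rho-n_+)\,d^3r+D(\rho-n_+),\qquad D(f)=\frac{e^2}2\iint\frac{f(\mathbf r)f(\mathbf r')}{|\mathbf r-\mathbf r'|}. \tag{4}$$

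No symmetry is imposed on $\gamma$. The barrier $w\ge0$ is bounded, vanishes for $z<-z_0$, and equals $W$ for $z>z_0$. The step of stabilized jellium [12] is an example. The associated planar problem [13] is

$$v=w+\phi,\qquad-\phi''=4\pi e^2(n-n_+),\qquad\phi(-\infty)=\phi'(+\infty)=0. \tag{5}$$

**Theorem 2.** *For every $r_s$ and $z_0$ there is a $W_0$ such that (5) has a regular solution whenever $W>W_0$. Whenever (5) has a regular solution, the infimum of (4) obeys (2) with the phase $\delta$ of that solution.*

In the proofs $k_F=1$ and $\varepsilon$ is small. Both $X\prec Y$ and $X=\tilde O(Y)$ mean $|X|\le CR^{C\varepsilon}Y$. "Negligible" means smaller than every power of $R$. All densities decay exponentially in the barrier, so the region $z>R^\varepsilon$ is negligible. We write $\langle z\rangle=1+|z|$.

We truncate the profile at depth $Z=R^{5/9}$. Let $\zeta$ be smooth, with $0\le\zeta\le1$, zero below $-1$ and one above $-1/2$. Put $V=\zeta(z/Z)v$ and $h=-\nabla^2+V$. Let $F(E)=(E-\mu)\Theta(\mu-E)$ and $\Omega=2\,\mathrm{Tr}F(h)$, and let $\rho_\mu$ be the density of the levels below $\mu$. We will show, for regular $v$, that

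$$\Omega-\int Vn_+=c_3R^3+c_2R^2+c_1R+\tilde E+\tilde O(R^{1/3}), \tag{6}$$

$$\|\rho_\mu-n\|_2^2\prec R^{1/3},\qquad\|\rho_\mu-n\|_\infty\prec R^{-1}. \tag{7}$$

The proof uses only two consequences of (1). One is $v=O(z^{-2})$. The other is that $y''=vy$ has solutions $y_0\to1$ and $y_1\sim z$ as $z\to-\infty$, with $y_0'=O(1/z)$ and $y_1'=O(1)$. To see this, let $Q=O(z^{-2})$ be a double primitive of the cosine term. Then $e^Q$ solves the equation for the potential $Q''+Q'^2$. This differs from $v$ by a function with finite first moment, so Volterra iteration applies. Neither consequence involves $\mu$, and (7) therefore holds uniformly for nearby Fermi energies.

We also need the Green function $g$ of $h_1$, at energies whose distance from the spectrum is comparable to $s=|E-\mu|$. For $s\le1$,

$$|g(z,y;E)|\le Ce^{-cs|z-y|}. \tag{8}$$

Indeed, $g$ is the product of the decaying solution and the Jost solution $\sim e^{-i\sqrt Ez}$, divided by their Wronskian. At $E=\mu$ the first solution is real and the second is not, so the Wronskian does not vanish. The bound needs only $\int_{-\infty}^0|v|<\infty$. It is uniform when $v$ is multiplied on $z<0$ by any function with values in $[0,1]$. For $s\ge1$ the usual bound $Cs^{-1/2}e^{-c\sqrt s|z-y|}$ makes all integrals below converge.

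To separate smooth and oscillating parts, put $T=R^{-1+\varepsilon}$ and

$$F_T=-T\ln\big(1+e^{(\mu-E)/T}\big),\qquad\bar F=\tfrac13(4F_T-F_{2T}),\qquad G(E-\mu)=F-\bar F.$$

The function $G$ is even, is $O(T)$, and has integral zero. Its Fourier transform is $t^{-2}$ for $|t|\ge R$, up to negligible terms. It is negligible outside the *window* $|E-\mu|\le TR^\varepsilon$. In traces we cut $\bar F$ off below the barrier height, which changes local quantities negligibly.

We start with $\bar F$. Let $Y(E)$ be the diagonal element of $(h-E)^{-2}$ at radius $r$. For analytic $\Xi$, the diagonal element of $\Xi'(h)$ is $(2\pi i)^{-1}\oint\Xi Y\,dE$. We integrate along $|\mathrm{Im}E|=T+|\mathrm{Re}E-\mu|$, closed to the left of the spectrum, and write $\eta=|E-\mu|$. For the density, $\Xi=\bar F=O(\eta)$. For the energy, $\Xi$ is the primitive of $\bar F$, which is $O(\eta^2)$.

By the Combes-Thomas estimate [14], changing $h$ at distances beyond $R^{\varepsilon/2}/\eta$ affects $Y$ negligibly. For $r<R/2$, therefore, $Y$ is free. For $r\ge R/2$ we extend the radial coordinate $r'$ to the whole line. We freeze the centrifugal factor $b=r^2/r'^2$ for $|r'-r|>c_0r$, with $c_0$ small. With $L=l+\frac12$ and the truncated profile in $h_1$,

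$$Y=\frac1{4\pi r^2}\sum_l2L\,\Phi\Big(\frac{L^2-1/4}{r^2}\Big),\qquad\Phi(\xi)=(h_1+\xi b-E)^{-2}(z,z).$$

Take $\mathrm{Im}E>0$. Then $\Phi$ is analytic for $\mathrm{Im}\,\xi<c\,\mathrm{Im}E$ and for large $\mathrm{Re}\,\xi$. We apply Watson's transformation with the kernel $(1+e^{-2\pi iL})^{-1}$. The lower branch runs along $\arg L=-\pi/4$. The upper one runs along $\arg L=\pi/4$ up to $\mathrm{Im}L=R^{\varepsilon/2}$, and then horizontally. The kernel approaches 1 and 0 exponentially on these branches, so

$$Y=\frac1{4\pi}\int_0^{-i\infty}\Phi(\xi)\,d\xi+O(r^{-2}\eta^{-1}).$$

At $\xi=-it$, we expand in $it(b-1)$ around the Green function at $E+it$, for which $s\simeq\eta+t$. By (8) the series converges if $c_0$ is small, and each order gains a factor $1/(rs)$. Since $b-1=-2(r'-r)/r+O((r'-r)^2/r^2)$, we find

$$\Phi=\Phi_0(z)+\Phi_1(z)/r+O(r^{-2}s^{-3}),\qquad\Phi_j=O(s^{-1-j}).$$

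Integration over $t$ gives

$$Y=Y_0(z)+Y_1(z)/r+O\big((r\eta)^{-2}\big),\qquad Y_0=O(1+|\ln\eta|),\quad Y_1=O(1/\eta). \tag{9}$$

Here $Y_0$ is the kernel of the plane surface. The smooth density is consequently

$$\rho^s=n^V(z)+n_1^V(z)/r+\tilde O(R^{-2}). \tag{10}$$

The superscript indicates the truncated profile. We have set $T=0$ in $n^V$ and $n_1^V$. This alters only the part $\eta\prec1/R$ of the contour and stays within the stated error.

By (8), a change $\delta v$ of the profile changes $\Phi_j$ by at most $Cs^{-1-j}\int e^{-cs|z-y|}|\delta v(y)|\,dy$. Hence

$$|\delta n|\le C\langle z\rangle^{-2}*|\delta v|,\qquad|\delta n_1|\le C\langle z\rangle^{-1}*|\delta v|. \tag{11}$$

We can also compare with $v=0$, where $\Phi_1$ vanishes by parity. For $z<0$ the difference is $O(s^{-2-j}(z^{-2}+e^{-cs|z|}))$. Using this for $s>|z|^{-1+\varepsilon}$, and $\Phi_j=O(s^{-1-j})$ for smaller $s$, gives

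$$n-n_0=O(\langle z\rangle^{-2+C\varepsilon}),\qquad n_1=O(\langle z\rangle^{-1+C\varepsilon}). \tag{12}$$

Equations (10)–(12) prove (7) for $\rho^s$, because $R^2Z^{-3}=R^{1/3}$.

For the energy, consider first the profile $v\,\Theta(z)$. At depth $|z|$ only $\eta\prec1/|z|$ distinguishes it from free space. The three terms of (9) thus change the bulk energy density by $\tilde O(\langle z\rangle^{-3})$, $\tilde O(\langle z\rangle^{-2}/r)$ and $\tilde O(R^{-2}\langle z\rangle^{-1})$. Setting $T=0$ costs $\tilde O(R^{-3})$ per unit volume, since $\int G=0$. Integration with $4\pi(R+z)^2dz$ yields a cubic polynomial in $R$ plus $\tilde O(1)$.

We now switch on the inner part of $V$ with a coupling constant $\tau$. This adds to $2\,\mathrm{Tr}\bar F(h)-\int Vn_+$ the amount

$$\int_0^1d\tau\int_{z<0}4\pi r^2\,V\big(n^{V,\tau}-n_0+n_1^{V,\tau}/r\big)\,dz+\tilde O(1).$$

By (11) and (12), removing the truncation costs $\tilde O(R^2Z^{-3})$, and the resulting integral is a polynomial plus $\tilde O(1)$. This accounts for the polynomial in (6).

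One further consequence of (9) will be needed. The kernel $Y$ is the energy derivative of the Green function of $h$, and $Y\prec1$ between $\mu+iT$ and $\mu+i$. The imaginary part of that Green function at $\mu+iT$ is therefore $\tilde O(1)$. Hence *all window levels together have density $\tilde O(1/R)$ at every point*. This proves the second half of (7).

Next we locate the window levels. Write

$$E=k^2,\qquad L=kR\cos\theta,\qquad p=k\sin\theta,\qquad S=kR(\sin\theta-\theta\cos\theta).$$

Let $p_0=CR^{-2/9}$ with $C$ large. We claim that for $p\ge p_0$ the levels are exactly the solutions of

$$S+\frac\pi4+\Delta(L,E)=\pi m,\qquad\Delta=\delta(p)+O(R^{-1/3}/p),\qquad\mathcal D\Delta\prec1. \tag{13}$$

Here $m$ is an integer, and $\mathcal D$ is either $p^2\partial_E$ or $Rp^2\partial_L$. The last bound allows us to take $\Delta\prec1$, so $m\simeq Rp^3$.

To prove (13), write the regular free solution as $P^{-1/2}\sin\Sigma$, where $\Sigma(r)$ is the exact Bessel phase and $P=\Sigma'$. Debye's expansion, which may be differentiated [15], gives $\Sigma(R)=S+\pi/4+O(1/Rp^3)$. For $-Z\le z\le0$ it gives $P\simeq p$ and $\mathcal DP=O(p)$.

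For $z\le-1/p$ we write the decaying radial function as $\psi=AP^{-1/2}\sin\vartheta$, with $\vartheta=\Sigma(r)-\Sigma(R)-\Delta(z)$. The variable-phase equations are

$$\Delta'=\frac VP\sin^2\vartheta,\qquad(\ln A)'=\frac V{2P}\sin2\vartheta.$$

Thus $\Delta$ and $\ln A$ lie within $O(1/p|z|)$ of their values at $z=-Z$. Matching there gives the quantization condition, with the Debye remainder absorbed in $\Delta$.

Between $z=-1/p$ and the barrier, the radial equation differs from $y''=vy$ by $O(p^2)$. Volterra iteration with $y_0$ and $y_1$ gives $\psi^2\le CA^2/p$ there, and $\psi$ decays exponentially beyond. The identity

$$(\psi\,\mathcal D\psi'-\psi'\,\mathcal D\psi)'=\psi^2\,\mathcal D(L^2/r^2-E)$$

then shows that the Wronskian on the left is $O(A^2)$ at $z=-1/p$. It also equals $-A^2\mathcal D\vartheta+O(A^2)$, so $\mathcal D\Delta=O(1)$ at that point. Further inside,

$$|(\mathcal D\Delta)'|\le C|V|p^{-1}\big(1+p|z|+|\mathcal D\Delta|\big),$$

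and Gronwall's inequality gives $\mathcal D\Delta=O(\ln R)$.

To compare $\Delta$ with $\delta$, match at depth $Z_1=R^{1/3}$. Up to that depth the centrifugal term varies by $O(|z|/R)$. By the same Wronskian argument, this changes the phase by $O(Z_1^2/Rp)$. Beyond that depth both phases vary by $O(1/pZ_1)$. Both errors are $O(R^{-1/3}/p)$, which proves (13).

The bounds on $A$, $\Delta$ and $\psi$, with Lommel's integral for the norm of a Bessel function, also give for the normalized eigenfunction

$$\int\Big|\psi^2-\frac{2k\,r^2j_l(kr)^2}{R\sin\theta}\,\Theta(R-r)\Big|\,dr\prec\frac1m. \tag{14}$$

Let $L_m$ and $\theta_m$ solve (13) at $E=\mu$, with $L$ continuous. Since $\partial_ES=R\sin\theta/2k$ and $\partial_LS=-\theta$, the window levels satisfy

$$E_{ml}-\mu=\omega_m(L-L_m)\big(1+\tilde O(1/m)\big),\qquad\omega_m=\frac{2\theta_m}{R\sin\theta_m}. \tag{15}$$

We discard the grazing levels, $p\lesssim p_0$, and the $\tilde O(1)$ levels with $L\prec1$. By Sturm comparison, a grazing level has $\tilde O(Rp_0^3)=\tilde O(R^{1/3})$ radial nodes. Each node number occurs in the window for $\tilde O(1)$ values of $l$, because $\partial E/\partial L=2L\langle r^{-2}\rangle\ge c/R$. The discarded levels therefore contribute $\tilde O(R^{1/3})$ to the energy. Their density has integral $\tilde O(R^{4/3})$ and maximum $\tilde O(1/R)$, so its squared norm is $\tilde O(R^{1/3})$.

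For the remaining levels, (15) and Poisson summation over $l$ give

$$2\,\mathrm{Tr}\,G(h-\mu)=\frac4{\pi^2}\sum_{\lambda\ge1}\frac{(-1)^\lambda}{\lambda^2}\sum_m\theta_m\cot\theta_m\cos(2\pi\lambda L_m)+\tilde O(R^{1/3}). \tag{16}$$

Extend $L_m$ to a function $L(x)$, and define $\Lambda(x)$ by $S(\Lambda)=\pi(x-\frac14)$. Then

$$L(x)=\Lambda(x-\Delta/\pi),\qquad\Lambda'=-\frac\pi\theta,\qquad\Lambda''=\frac{\pi^2}{R\theta^3\sin\theta}.$$

Consider a dyadic range of $p$, which contains $O(Rp^3)$ values of $m$. For real $\lambda\ne0$ put $H=Rp^4/|\lambda|$. By (13), $\lambda(L-\Lambda)'\prec1/H$. The range splits into $O(1+|\lambda|/p)$ blocks of length at most $H$. Van der Corput's second-derivative test and partial summation on each block give, for any subinterval,

$$\sum_me^{2\pi i\lambda L_m}\prec(1+|\lambda|/p)\sqrt H. \tag{17}$$

If $H<1$ this holds trivially. For $|\lambda|\ge\frac12$ the bound is $\tilde O(p\sqrt{|\lambda|R})$. In (16) we may therefore drop $\lambda>R^{1/3}$, and also $p<p_\lambda=\lambda^{1/4}p_0$, at a total cost $\tilde O(R^{1/3})$. The corresponding terms of (3) obey the same bound.

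For the rest we use the van der Corput transform in the following form [16]. On an interval $[x_1,x_2]$ of length $O(U)$, let $f''\simeq1/H$, $f'''=O(1/HU)$ and $f''''=O(1/HU^2)$, with $1\lesssim H\lesssim U$. Then

$$\sum_me^{2\pi if(m)}=\sum_{f'(x_\nu)=-\nu}\frac{e^{2\pi i(f(x_\nu)+\nu x_\nu+1/8)}}{\sqrt{f''(x_\nu)}}+O\Big(\ln(2+U)+\frac H{x_2-x_1}+\sum_{i=1,2}\min\big(\sqrt H,\|f'(x_i)\|^{-1}\big)\Big).$$

Here $\nu$ is an integer and $\|\cdot\|$ is the distance to the integers. The middle error term can trivially be capped at $\sqrt H$.

Take $f=\lambda\Lambda$ and $U=Rp^3$, and let the dyadic ranges end where $f'$ is a half-integer. The amplitude $\theta\cot\theta\;e^{2\pi i\lambda(L-\Lambda)}$ has derivative $\tilde O(1/H)$, and is $\tilde O(1/R)$ at the last endpoint $\theta\approx\pi/2$. Partial summation thus leaves an error $\tilde O(\lambda/p)$ per range. In (16) these errors sum to $\tilde O(R^{2/9})$.

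The stationary points are $\theta=\pi\lambda/\nu$. At these points

$$2\pi(f+\nu x_\nu)=2\nu R\sin\theta+\frac{\pi\nu}2,\qquad2\pi\lambda(L-\Lambda)=2\nu\Delta+\tilde O(1/H),$$

with $\Delta$ evaluated at $p=\sin\theta$. The $\tilde O(1/H)$ corrections are again within $\tilde O(\lambda/p)$ per range. We arrive at (3) with $\Delta$ in place of $\delta$. By (13), replacing $\Delta$ by $\delta$ costs at most

$$CR^{1/2}\sum_{\lambda\le R^{1/3}}\sum_\nu\lambda^{-1/2}\nu^{-2}\min\Big(1,\frac{\nu^2}{\lambda R^{1/3}}\Big)\prec R^{1/3}.$$

This proves (6).

To finish (7), we must bound the norm of the window density. By (14), we may replace it inside the sphere by

$$\rho^B=\sum_{m,l}c_{ml}\,k_{ml}\,j_l(k_{ml}r)^2,\qquad c_{ml}=\frac{2L\,G'(E_{ml}-\mu)}{\pi R\sin\theta_m}.$$

Indeed, the difference has $L^1$ norm $\tilde O(R)$. Its maximum is $\tilde O(1/Rp_0)$, by the sum rules $\sum(2l+1)j_l^2=1$ and $\sum(2l+1)j_l'^2=1/3$. Its squared norm is thus $\tilde O(R^{2/9})$.

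The addition theorem gives $kr\,j_l(kr)^2=\frac12\int_0^2P_l(\cos\beta)\sin(qkr)\,dq$, where $q=2\sin(\beta/2)$. Hence

$$r\rho^B=\tfrac12\,\mathrm{Im}\int_0^2e^{iqr}\mathcal A(q,r/R)\,dq,\qquad\mathcal A(q,t)=\sum_{m,l}c_{ml}P_l(\cos\beta)\,e^{iqtR(k_{ml}-1)}.$$

Sobolev's inequality in $t\in[0,1]$, followed by Plancherel's theorem in $r$, yields

$$\|\rho^B\|_2^2\le C\int_0^1dt\int_0^2dq\,\big(|\mathcal A|^2+|\partial_t\mathcal A|^2\big). \tag{18}$$

Stieltjes' integral [17] reads

$$P_l(\cos\beta)=\mathrm{Im}\big(e^{iL\beta}\alpha\big),\qquad\alpha=\frac2\pi e^{i\beta/2}\int_0^1\frac{x^{L-1/2}\,dx}{\sqrt{(1-x)(1-xe^{2i\beta})}}.$$

It shows that $|\alpha|+L|\partial_L\alpha|\le C(L\sin\beta)^{-1/2}$. We freeze $L\alpha$ at $L_m$ and use (15), at a cost $\tilde O(p_0^{-1}(R\sin\beta)^{-1/2})$. What remains are sums

$$\sum_m\alpha_me^{\pm i\beta L_m}\Psi_m(L_m),\qquad\Psi_m(x)=\sum_lG'\big(\omega_m(L-x)\big)\,e^{i(L-x)(\pm\beta+qtR\omega_m/2)}.$$

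On a dyadic range, $\alpha_m$ has size and total variation $\tilde O(p^{-1}(R\sin\beta)^{-1/2})$. The function $\Psi_m$ has period one and is smooth apart from one jump. Its Fourier coefficients, and their variation in $m$, are $\tilde O(1/|\lambda|)$. For $\lambda=0$ they are $\tilde O(\beta)$, because $G'$ is odd.

Truncate the Fourier series at $J=R^{1/3}$. The error is $\tilde O(\min(1,1/J\|x-\frac12\|))$, and this majorant has Fourier coefficients $\tilde O(\min(1/J,J/\lambda^2))$. Applying (17) to both series gives

$$|\mathcal A|\prec(R\sin\beta)^{-1/2}\big(R/J+\sqrt{JR}\big)\prec R^{1/6}(\sin\beta)^{-1/2}.$$

The same argument bounds $\partial_t\mathcal A$. For $\beta<R^{-2}$ we use the trivial bound $\tilde O(R)$ instead. Since $dq=\cos(\beta/2)\,d\beta$, the integral (18) is $\tilde O(R^{1/3})$. This completes the proof of (7).

We now fix the particle number. In both theorems the plane surface is neutral, so $\int n\,d^3r=N+\tilde O(R)$ by (12). By (7) and the Schwarz inequality, the number of levels below $\mu$ is $N+\tilde O(R^{5/3})$. The planar density is increasing and Lipschitz in the Fermi energy, and follows the free value in the bulk. Applying (7) at nearby energies therefore places the $N$th level within $\tilde O(R^{-4/3})$ of $\mu$.

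Let $\gamma_N$ fill the lowest $N$ states, with the top level filled uniformly, and let $\rho_N$ be its density. Then $\rho_N$ obeys (7), and

$$\mathrm{Tr}\,h\gamma_N=\mu N+\Omega+\tilde O(R^{1/3}). \tag{19}$$

If $v=O(z^{-4})$, the truncation changes this sum by $O(R^2Z^{-3})$, and $\int Vn_+$ is a polynomial up to the same error. Equations (6) and (19) then prove Theorem 1.

We turn to self-consistency. Given a regular solution of (5), put $\phi_Z=\zeta(z/Z)\phi$. Define a reference density $\bar\rho$ by $-\nabla^2\phi_Z=4\pi e^2(\bar\rho-n_+)$. It carries exactly $N$ electrons. By (5) and (12), $\phi$, $\phi'$ and $\phi''$ are $\tilde O(\langle z\rangle^{-2})$ inside. Hence $\bar\rho$ obeys (7), and $\bar\rho-n_0\prec\langle z\rangle^{-2}$ for $z<0$.

Completing the square, as in the Harris functional [9], gives for every $\gamma$

$$\mathcal E[\gamma]=\mathrm{Tr}\,h\gamma-\int Vn_+-\frac1{8\pi e^2}\int|\nabla\phi_Z|^2+D(\rho-\bar\rho). \tag{20}$$

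The third term is a polynomial in $R$ plus $\tilde O(R^2Z^{-3})$. Since $D\ge0$, equations (6) and (19) give the lower bound in (2).

For the upper bound we must screen $\delta\rho=\rho_N-\bar\rho$. Let $\delta\rho^*$ be its convolution with a smooth radial bump of unit width and unit integral. Let $Q(r)$ and $Q^*(r)$ be the integrals of $\delta\rho$ and $\delta\rho^*$ inside radius $r$. We displace the electrons radially by

$$u(r)=\frac{Q^*(r)}{4\pi n_0r^2},\qquad\text{so that}\qquad n_0\nabla\cdot\mathbf u=\delta\rho^*.$$

This field is curl-free and smoothed. Its derivatives therefore have $L^2$ norms $O(\|\delta\rho\|_2)$ and maxima $\tilde O(1/R)$, and $u\prec1$. Because $\int\delta\rho=0$, we can compute $Q^*$ from the outside. The Schwarz inequality then gives

$$u^2\prec\langle z\rangle R^{-2}\|\delta\rho\|_2^2\qquad(r>R/2). \tag{21}$$

Let $\gamma(t)$ be the unitary image of $\gamma_N$ under $\mathbf r\mapsto\mathbf r+t\mathbf u$, for $|t|\le1$. Coordinate deformations of orbitals go back to Macke [18]. At $t=1$, the excess charge inside radius $r+u$ is

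$$Q-Q^*+O\big(r^2|u|\max|\bar\rho-n_0|+ru^2\big),$$

where the maximum is taken between $r$ and $r+u$. The Coulomb energy is $e^2/2$ times the integral of the square of this charge over $dr/r^2$. Each of the three terms contributes $\tilde O(\|\delta\rho\|_2^2)$. For the first this follows by Fourier transformation, for the second from (21), and for the third from Hardy's inequality.

It remains to bound the one-particle cost of the displacement. Since $\gamma_N$ minimizes $\mathrm{Tr}\,h\gamma$, the first derivative of $\mathrm{Tr}\,h\gamma(t)$ vanishes at $t=0$. The kinetic energy density, $\rho_N$ and $\nabla^2\rho_N$ are bounded, by elliptic regularity. As $\rho_N$ is radial, all its second derivatives are bounded too.

With $\mathcal J$ the Jacobian, a displaced orbital has kinetic energy $\int|(1+t\nabla\mathbf u)^{-1}(\nabla\psi-\frac12\psi\nabla\ln\mathcal J)|^2$. The displaced density obeys $\partial_t^2\rho=\partial_i\partial_j(\rho u_iu_j)$, with $\mathbf u$ carried along. Therefore

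$$\big|\partial_t^2\,\mathrm{Tr}\,h\gamma(t)\big|\prec\int\big(|\nabla\mathbf u|^2+|\nabla\nabla\mathbf u|^2+|V|u^2\big)\,d^3r\prec\|\delta\rho\|_2^2\prec R^{1/3},$$

where (21) bounds the last term of the integral. Inserting $\gamma(1)$ in (20) gives the upper bound in (2).

To complete Theorem 2, we construct the plane surface. (Planar defects in the bulk gas were studied in [19].) On an interval $[-X,X]$, with Dirichlet conditions for $h_1=-\partial_z^2+w+\phi$, consider the concave functional

$$I[\phi]=-\frac1{4\pi}\mathrm{Tr}(\mu-h_1)_+^2-n_0\int_{-X}^0\phi-\frac1{8\pi e^2}\int\phi'^2.$$

For $W\ge\mu$, Neumann bracketing at $z_0$ gives $I[0]\ge-\frac25\mu n_0X-C$.

The first term of $I$ is the minimal grand potential per unit area. We bound it above by filling the orbitals

$$\zeta_0(z)\sqrt{y'(z)}\;e^{ik_zy(z)+i\mathbf k_\parallel\cdot\mathbf r_\parallel},\qquad|\mathbf k|<k_F,\qquad y'=1-\epsilon\tanh\phi.$$

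The cutoff $\zeta_0$ is supported in $[-X,-z_0]$ and equals one except on unit intervals at the ends. Away from the ends, this state adds $O(\epsilon^2(\tanh^2\phi+\phi'^2))-\epsilon n_0\phi\tanh\phi$ to the bulk value of the integrand. At the ends we use, for a long but fixed $\ell$,

$$|\phi|\le1+\ell^{-1}\int_{-X}^0\phi\tanh\phi+\ell^{1/2}\|\phi'\|_2.$$

For small fixed $\epsilon$ we obtain

$$I[\phi]\le I[0]+C-c\int_{-X}^0\phi\tanh\phi-c\int\phi'^2,$$

with constants independent of $X$ and $W$.

A maximizer therefore exists, and it satisfies $|\phi|\le C_1$ for $z\le0$. It solves Poisson's equation with $\phi'(\pm X)=0$. For $z>0$ it is concave, hence increasing. If $W>W_0=\mu+C_1$, the potential exceeds $\mu$ outside, so $n$ and $\phi'$ decay exponentially there.

A subsequence of maximizers converges locally uniformly as $X\to\infty$, and so do the Green functions at nonreal energies. We can pass to the limit in

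$$n(z)=\frac i{4\pi^2}\oint(\mu-E)\,g(z,z;E)\,dE, \tag{22}$$

where the contour encloses the occupied spectrum and crosses the real axis vertically at $\mu$. The limit solves (5). It tends to zero inside because $\phi'^2$ and $\phi\tanh\phi$ are integrable there.

We must still derive (1). Put

$$M(d)=\sup_{z<-d}|v|,\qquad v^d=v\,\Theta(-d-z),\qquad s_0=C\big(M(d)+d^{-1}\ln d\big),$$

and take $z<-2d$. For $s\ge s_0$, the Combes-Thomas bound allows us to replace $v$ by $v^d$ in (22), with error $O(d^{-2})$. The Born series for $v^d$ then converges, and its remainder after first order is $O(M^2/s^2)$. For $s<s_0$ we have $|g(z,z)|\le Cs_0/s$, since $g(z,z)$ maps the upper half-plane into itself. Thus

$$n-n_0+\chi*v^d=O\big(s_0^2\ln(1/s_0)\big),$$

where $\chi$ is the planar kernel of the positive Lindhard function $\hat\chi(q)$.

Let $K$ be the kernel of $1/(q^2+4\pi e^2\hat\chi)$. Both symbols are smooth except at $q=\pm2k_F$. Their singularity there is $x\ln|x|+O(x^2\ln^2|x|)$, with $x=q\mp2k_F$. Hence $\chi$ and $K$ have the form (1) at both infinities.

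Let $\phi_-$ be $\phi$ cut off smoothly so that it vanishes for $z>-z_0$. Then $\phi_-=K*\mathcal S$, with the bounded source $\mathcal S=-\phi_-''+4\pi e^2\chi*\phi_-$. Poisson's equation and the preceding estimate give

$$|\mathcal S(z)|\le Cs_0^2\ln(1/s_0)+Cd^{-2}\int_0^dM\qquad(|z|>2d). \tag{23}$$

It follows that $M(4d)\le CM(d)^{3/2}+C/d$. Since $M\to0$, iteration gives $M=O(1/d)$. Inserting this in (23) improves it to $v=O(|z|^{-2+\varepsilon})$.

Now (8) applies, with an extra factor $e^{-cy}$ for $y>0>z$ and small $s$. Take $d=|z|/2$, and let $g^d$ belong to $v^d$. The Born remainder contributes $O(d^{-4+C\varepsilon})$ to $\mathcal S$. What is left comes from $\chi*(\phi_--v^d)$ and from the contour integral of

$$g-g^d=-\int_{y>-d}g^d(z,y)\,v(y)\,g(y,z)\,dy.$$

In both we may restrict to $|y|<d^{1/2}$, and in the contour integral to $s<d^{-1+\varepsilon}$, at a cost $O(d^{-5/2+C\varepsilon})$. In that range the Jost representation gives

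$$g^d(z,y)\,g(y,z)=e^{-2i\sqrt Ez}\big(C(y)+O(d^{-1/2+C\varepsilon})\big)$$

on the upper half of the contour, with $C(y)$ bounded and independent of $z$ and $E$. Integrating $(\mu-E)e^{-2i\sqrt Ez}$ produces a multiple of $e^{-2ik_Fz}/z^2$, up to $O(|z|^{-3})$.

So $\mathcal S$ has the form (1) as $z\to-\infty$. It also has this form as $z\to+\infty$, where it equals $4\pi e^2\chi*\phi_-$. Convolution preserves the form, as one sees by splitting the integral at $z/2$. Hence $\phi_-=K*\mathcal S$ obeys (1), and Theorem 2 is proved.

The same argument gives one half of the result in the local density approximation (LDA). Replace the barrier term of (4) by $\int e_{xc}(\rho)$. Let $e_{xc}$ be concave, continuously differentiable, zero at the origin and smooth near $n_0$, as for Dirac exchange. *Assume* that (5) has a regular solution with $w=e_{xc}'(n)-e_{xc}'(n_0)$.

Choose $n_Z$ between $n$ and $n_0$ so that $e_{xc}'(n_Z)=e_{xc}'(n_0)+\zeta(z/Z)w$. The LDA functional is then (4) with the barrier $\zeta w$, plus

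$$\int\big[e_{xc}(n_Z)+e_{xc}'(n_Z)(n_+-n_Z)\big]+\mathcal X[\rho],\qquad\mathcal X[\rho]=\int\big[e_{xc}(\rho)-e_{xc}(n_Z)-e_{xc}'(n_Z)(\rho-n_Z)\big].$$

Inside, the first integrand is $e_{xc}(n_0)+O((n-n_0)^2)$, so its integral is a polynomial plus $\tilde O(R^{1/3})$. Concavity gives $\mathcal X\le0$. The right side of (2) is therefore an upper bound on the LDA energy. It is exact through order $N^{1/6}$ if the minimizer has $\mathcal X=o(N^{1/6})$. We have not proved this last condition.

We can now evaluate the shift of the supershells. By (3), the triangle and the square are in antiphase when

$$(4\sqrt2-3\sqrt3)\Big(\frac{9\pi}4\Big)^{1/3}N^{1/3}=\Big(2j+\frac12\Big)\pi+6\,\delta\Big(\frac{\sqrt3\,k_F}2\Big)-8\,\delta\Big(\frac{k_F}{\sqrt2}\Big), \tag{24}$$

with $j$ an integer. All nodes of this beat thus move in parallel, whatever the profile.

For the Woods-Saxon profile $v=V_0/(1+e^{-(z-d_0)/a})$ with $V_0>\mu$, put $\kappa=\sqrt{V_0-p^2}$. The decaying solution is [20]

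$$e^{-\kappa z}\,{}_2F_1\big(a\kappa+iap,\,a\kappa-iap;\,1+2a\kappa;\,-e^{-(z-d_0)/a}\big).$$

Its behavior at $-\infty$ gives

$$\delta(p)=pd_0+\arcsin\frac p{\sqrt{V_0}}+\arg\Gamma(1+2iap)-2\arg\Gamma(1+a\kappa+iap). \tag{25}$$

The neutrality condition of Theorem 1 fixes $d_0$. In the absence of bound states it is Sugiyama's sum rule $\int_0^{k_F}p\,\delta(p)\,dp=\pi k_F^2/8$, with $\delta(0)=0$ [21]. The Taylor and Stirling series give the two limits

$$\delta-pd_0=\arcsin\frac p{\sqrt{V_0}}-\frac{\pi^2}3a^2p\kappa+O(a^3),\qquad a\to0,$$

$$\delta-pd_0=\frac\pi4+2a\Big(p\ln\frac{2p}{\sqrt{V_0}}-\kappa\arcsin\frac p{\sqrt{V_0}}\Big)+O(1/a),\qquad a\to\infty.$$

Inserted in $2\nu\delta(k_F\sin\theta)$, the value at $a=0$ reproduces Koch's $I_1$ and the square-well phases. The slope at large $a$ reproduces his $I_2a/r_s$, provided his $P_L$ is read as $P\sin(\pi\lambda/\nu)$; Ref. [5] prints a cosine. His linear law therefore joins the intercept of one limit to the slope of the other. The exact phase has no term linear in $a$ at small $a$, and (25) covers all widths.

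To summarize, we have obtained the total energy of large spherical clusters through the order at which shells and supershells appear, with a remainder of lower order. For fixed potentials, the exact planar reflection phase replaces the leptodermous expansion. For Hartree jellium with a barrier, screening reduces the Strutinsky remainder to $O(N^{1/9+\varepsilon})$. A single self-consistent plane surface then determines the leading shell energy of all large clusters, without a fitted potential.

These statements are asymptotic. We have not estimated the constant in the remainder or the threshold $W_0$, and we make no claim about the accuracy of (3) at the sizes reached in experiment. For the LDA calculations of [3,5], the matching lower bound remains open.

---

[1] T. P. Martin et al., Chem. Phys. Lett. **186**, 53 (1991); J. Pedersen et al., Nature **353**, 733 (1991).

[2] H. Nishioka, K. Hansen, and B. R. Mottelson, Phys. Rev. B **42**, 9377 (1990).

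[3] O. Genzken and M. Brack, Phys. Rev. Lett. **67**, 3286 (1991).

[4] R. Balian and C. Bloch, Ann. Phys. (N.Y.) **69**, 76 (1972).

[5] E. Koch, Phys. Rev. Lett. **76**, 2678 (1996), cond-mat/9606023.

[6] E. Koch, Phys. Rev. B **58**, 2329 (1998), cond-mat/9803309.

[7] G. V. Shpatakovskaya, cond-mat/0001116.

[8] B. Tatievski, P. Stampfli, and K. H. Bennemann, Z. Phys. D **31**, 287 (1994).

[9] V. M. Strutinsky, Nucl. Phys. A **95**, 420 (1967); J. Harris, Phys. Rev. B **31**, 1770 (1985); C. Yannouleas and U. Landman, Phys. Rev. B **48**, 8376 (1993).

[10] C. Qi, arXiv:2605.11256.

[11] A. Córdoba, C. Fefferman, and L. Seco, Rev. Mat. Iberoam. **11**, 165 (1995).

[12] J. P. Perdew, H. Q. Tran, and E. D. Smith, Phys. Rev. B **42**, 11627 (1990).

[13] N. D. Lang and W. Kohn, Phys. Rev. B **1**, 4555 (1970).

[14] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

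[15] F. W. J. Olver, *Asymptotics and Special Functions* (Academic, 1974), Chap. 10.

[16] A. A. Karatsuba, Proc. Indian Acad. Sci. (Math. Sci.) **97**, 167 (1987); A. A. Karatsuba and S. M. Voronin, *The Riemann Zeta-Function* (de Gruyter, 1992), Chap. III.

[17] G. Szegő, *Orthogonal Polynomials* (AMS, 1975), Sec. 4.8.

[18] W. Macke, Phys. Rev. **100**, 992 (1955).

[19] É. Cancès, L.-L. Cao, and G. Stoltz, arXiv:1807.06960.

[20] L. D. Landau and E. M. Lifshitz, *Quantum Mechanics* (Pergamon, 1977), §25.

[21] A. Sugiyama, J. Phys. Soc. Jpn. **15**, 965 (1960); D. C. Langreth, Phys. Rev. B **5**, 2842 (1972).
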